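\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\newcommand{\OE}{}
\renewcommand{\OE}{\mathsf{OBDD}(\land,\exists)}
\newcommand{\OW}{\mathsf{OBDD}(\land,\mathsf{w})}
\newcommand{\CPs}{\mathsf{CP}^*}
\newcommand{\size}{\operatorname{size}}
\newcommand{\var}{\operatorname{var}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\width}{\operatorname{width}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\no}[2]{\langle #1 \neq #2 \rangle}

\title{Weakening cannot be eliminated from OBDD refutations}
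\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  We compare two proof systems of Atserias, Kolaitis, and Vardi (2004)
  whose lines are ordered binary decision diagrams.
  Both can take the conjunction of two lines.
  The system $\OE$ can also existentially quantify a variable,
  as SAT solvers based on symbolic quantifier elimination do.
  The system $\OW$ can weaken a line to any of its consequences.
  To our knowledge, it has remained open whether $\OW$ is the stronger of the two.

  We show that it is exponentially stronger.
  There are CNFs of constant width that have polynomial-size $\OW$ proofs
  but require exponential-size $\OE$ proofs in every variable order.
  The separation comes from a failure of the feasible disjunction property:
  every unsatisfiable CNF has a companion on fresh variables
  that is exponentially hard for $\OW$, although the union of the two is easy.
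  We also show that the gap disappears
  if the initial clauses may be weakened by three literals.
  It follows that $\OE$ is not closed under restrictions
  and that cutting planes does not simulate it.
\end{abstract}

\section{Introduction}

\subsection{Discarding information in a proof}

Consider refutations whose lines are Boolean functions, stored in some data structure.
There are three basic ways to obtain a new line.
\begin{itemize}
\item A \emph{join} derives $f \land g$ from $f$ and $g$.
\item A \emph{projection} derives $\exists x\, f = f|_{x=0} \lor f|_{x=1}$ from $f$.
\item A \emph{weakening} derives from $f$ any function $g$ that $f$ implies.
\end{itemize}
Joins alone are enough to refute every unsatisfiable formula.
The other two rules keep the lines small by discarding information.
Projection is a special case of weakening,
and it is much easier to use in an algorithm, since one only has to choose a variable.

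In resolution, weakening can be removed from a refutation at no cost,
because a stronger clause is also a shorter one.
This argument fails when the lines are ordered binary decision diagrams (OBDDs)~\cite{Bry86},
since a stronger function may need an exponentially larger diagram.
Atserias, Kolaitis, and Vardi~\cite{AKV04} introduced OBDD refutations with all three rules.
We write $\OW$ for their system and $\OE$ for its fragment with only joins and projections.
This paper is about whether the fragment simulates the full system.

Two structural properties will matter.
\begin{itemize}
\item A proof system is \emph{closed under restrictions}
  if assigning values to some variables of a formula
  increases its minimum proof size at most polynomially.
\item A proof system has the \emph{feasible disjunction property}
  (in the weak form of Pudl\'ak~\cite{Pud03})
  if, whenever $\Gamma$ and $\Delta$ have no common variables
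  and $\Gamma \cup \Delta$ has a proof of size $S$,
  one of $\Gamma$ and $\Delta$ has a proof of size $S^{O(1)}$.
\end{itemize}
Resolution has both properties.
It is easy to see that $\OW$ has the first and that $\OE$ has the second.
We will show that each of them lacks the other one.

\begin{example}
  Let $\Gamma = \{x_1 \lor x_2\}$ and $\Delta = \{\lnot y_1,\ \lnot y_2\}$.
  Each line obtained from $\Gamma \cup \Delta$ by joins and projections
  has the form $f(x) \land g(y)$.
  With weakening we can derive $(x_1, x_2) \neq (y_1, y_2)$, which does not have this form.
\end{example}

\subsection{Related work}

\subsubsection{Proof complexity}

Atserias, Kolaitis, and Vardi~\cite{AKV04} showed that $\OW$ simulates resolution
and, by using weakening, cutting planes with unary coefficients ($\CPs$).
Projection alone already adds much to joins.
The pigeonhole principle is exponentially hard with joins only~\cite{TSZ09},
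whereas Chen and Zhang~\cite{CZ09} gave polynomial-size proofs of it with projections.
Buss, Itsykson, Knop, and Sokolov~\cite{BIKS18} showed that $\OW$
can be exponentially more efficient than cutting planes
and that a rule for changing the variable order makes it stronger.
Further separations are due to Buss et al.~\cite{BIKRS21}
and, for more general representations than OBDDs, to Berkholz and Micun~\cite{BM26}.
The separations known to us that show the power of weakening among these systems
are against systems in which projection is absent or limited.

Lower bounds for $\OW$ in every variable order were first proved
by Kraj\'i\v{c}ek~\cite{Kra08} and Segerlind~\cite{Seg08}.
They defeat a favorable order by adding variables that permute the formula.
Itsykson and Riazanov~\cite{IR22} combined this idea with a multiparty lifting theorem
to prove lower bounds for refutation statements,
and concluded that automating $\OW$ is NP-hard.
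These arguments use only the soundness of the rules and the size of the lines,
so on their own they cannot tell $\OE$ from $\OW$.

Pudl\'ak~\cite{Pud03} observed a tension between feasible disjunction
and the ability to refute a formula together with the statement that it has a short refutation.
Garl\'ik~\cite{Gar20} used this to show
that $k$-DNF resolution lacks feasible disjunction for $k \geq 2$.
We follow the same plan.
Our refutation statement and its width lower bound are simplified versions
of those of Atserias and M\"uller~\cite{AM20} and de Rezende et al.~\cite{dRGNPRS21}.
Separating two systems by extending a hard formula with clauses that only one of them can use
is a method that Yolcu and Heule~\cite{YH23} applied to redundancy rules.

\subsubsection{SAT solving}

Solvers based on symbolic quantifier elimination~\cite{PV04,BH21}
conjoin OBDDs and quantify variables away.
When the variable order is static,
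a run on an unsatisfiable formula is an $\OE$ proof.
Itsykson and Ovcharov~\cite{IO24} proved lower bounds for such algorithms,
even with dynamic orders.
The proof system $\OE$ is more liberal than these algorithms:
it may reuse lines, and it may project a variable that still occurs elsewhere.
Our lower bound shows that this freedom does not make up for the absence of weakening.

\subsection{Results}

Our main result is the following separation.

\begin{theorem}\label{thm:separation}
  There are $20$-CNFs $\Psi_n$ of size $n^{O(1)}$
  that have $\OW$ proofs of size $n^{O(1)}$,
  while every $\OE$ proof of $\Psi_n$, in any variable order, has size $2^{\Omega(n)}$.
\end{theorem}

The formula $\Psi_n$ is a union of two hard formulas with no common variables.
Joins and projections cannot relate the two parts, so they must refute one of them.
To make the union easy with weakening, we use a general construction.

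\begin{theorem}\label{thm:companion}
  From an unsatisfiable CNF $\Gamma$ with $n \geq 10$ variables
  one can compute in polynomial time an unsatisfiable $20$-CNF $\cC(\Gamma)$,
  sharing no variables with $\Gamma$, such that
  \[
    \size_{\OW}(\Gamma \cup \cC(\Gamma)) = \|\Gamma\|^{O(1)}
    \qquad \text{and} \qquad
    \size_{\OW}(\cC(\Gamma)) = 2^{\Omega(n)}.
  \]
  The implied constants do not depend on $\Gamma$.
\end{theorem}

Taking $\Gamma$ itself to be hard shows that $\OW$ lacks the feasible disjunction property.

The companion $\cC(\Gamma)$ claims that a table with only $n^3$ rows
lists all assignments to $\Gamma$ and that each row falsifies a clause.
Given the clauses of $\Gamma$, weakening lets us compare their variables with the rows,
and this soon gives a contradiction.
The difficulty is to keep the companion hard in every order.
The usual remedy is to permute its variables,
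but the comparison needs column $i$ of the table to lie next to the $i$th variable of $\Gamma$.
We therefore scramble each column separately.
A line is then evaluated by a protocol with $O(n)$ rounds instead of one,
and we can afford this because the table has far more rows than columns.

Our last theorem shows how little weakening is needed.
Let $\cS(\Gamma)$ consist of all clauses obtained by adding at most three literals
to a clause of $\Gamma$, where the literals range over the variables of $\Gamma$
and three fresh variables.

\begin{theorem}\label{thm:simulation}
  An $\OW$ proof of $\Gamma$ can be converted into an $\OE$ proof of $\cS(\Gamma)$
  in time polynomial in its size and $\|\Gamma\|$.
\end{theorem}

Thus $\OE$ effectively simulates $\OW$ in the sense of Pitassi and Santhanam~\cite{PS10}.
The theorems together have the following consequences.

\begin{corollary}\label{cor:consequences}
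  Deleting subsumed clauses can increase $\OE$ proof size exponentially,
  and so can assigning a value to a single variable.
  Moreover, cutting planes does not simulate $\OE$.
\end{corollary}

\subsection{Open questions}

Cutting planes has feasible disjunction,
so our method does not decide whether weakening is needed in the simulation of $\CPs$.

\begin{question}
  Does $\OE$ simulate $\CPs$?
\end{question}

Our formulas contain two disjoint unsatisfiable subformulas.
We do not know whether some such redundancy is necessary.

\begin{question}
  Can the two systems be separated by minimally unsatisfiable formulas?
\end{question}

Finally, our lower bound concerns the standard systems,
in which all lines of a proof share one order.
It would be interesting to extend it to $\OE$ with unrestricted reordering.

\section{Preliminaries}

We write $[n]$ for $\{1, \dots, n\}$.

\subsection{Propositional logic}

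A \emph{clause} is a disjunction of literals, no two of them complementary.
A \emph{CNF} is a set of clauses, and in a \emph{$k$-CNF} each clause has at most $k$ literals.
When we define a CNF by listing disjunctions,
it is understood that the tautological ones are left out.
We write $\var(\Gamma)$ for the set of variables of $\Gamma$
and $\|\Gamma\|$ for its number of clauses plus its number of literal occurrences.

The next encoding of a choice keeps our clauses short.

\begin{definition}
  A \emph{selector} with range $[t]$ is a tuple $\sigma = (\sigma_1, \dots, \sigma_{t-1})$ of variables.
  We set $\sigma_0 = 0$ and $\sigma_t = 1$.
  Under an assignment, $\sigma$ \emph{offers} $j \in [t]$ if $\sigma_{j-1} = 0$ and $\sigma_j = 1$.
  The clause
  \[
    \no{\sigma}{j} := \sigma_{j-1} \lor \lnot \sigma_j,
  \]
  with false constants removed, says that $\sigma$ does not offer $j$.
\end{definition}

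Under every assignment, $\sigma$ offers at least one value.
The least one, denoted $\val(\sigma)$, is the least $j$ with $\sigma_j = 1$.
To \emph{set $\sigma$ to $j$} is to assign $\sigma_h = 1$ exactly for $h \geq j$.
Then $\sigma$ offers only $j$.

\subsection{Proof complexity}

All proofs in this paper are refutations.
For a proof system $P$, let $\size_P(\Gamma)$ be the least size of a $P$-proof of $\Gamma$.
We say that $P$ \emph{simulates} $Q$ if
$\size_P(\Gamma) \leq (\size_Q(\Gamma) + \|\Gamma\|)^{O(1)}$ for all unsatisfiable $\Gamma$.

\subsection{Lifting}

Let $\Phi$ be an unsatisfiable CNF with a set $Z$ of $N$ variables.
Suppose that each element of a set $I$ of inputs determines an assignment to $Z$.
A \emph{dag for $\Phi$ over $I$} is a rooted directed acyclic graph of fan-out at most two
whose nodes are labeled by subsets of $I$, subject to three conditions:
\begin{itemize}
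\item the root is labeled by $I$;
\item the label of an inner node is contained in the union of the labels of its children;
\item for each leaf there is a clause of $\Phi$ that is falsified by all inputs in its label.
\end{itemize}
Its size is its number of nodes.

In a \emph{conjunction-dag}, $I = \{0,1\}^Z$ and the labels are subcubes.
The width of such a dag is the largest number of variables fixed by one label.
We write $\width(\Phi)$ for the least width of a conjunction-dag for $\Phi$.

In a \emph{rectangle-dag} with parameter $M$,
the inputs are pairs $(\xi, \eta) \in [M]^Z \times (\{0,1\}^M)^Z$,
the pair $(\xi, \eta)$ determines the assignment $z \mapsto \eta_{z, \xi_z}$,
and the labels are sets $X \times Y$ with $X \subseteq [M]^Z$ and $Y \subseteq (\{0,1\}^M)^Z$.
We think of Alice as holding $\xi$ and of Bob as holding $\eta$.
The only lower bound that our main theorem takes from the literature is the following.

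\begin{theorem}[Garg, G\"o\"os, Kamath, and Sokolov~\cite{GGKS20}]\label{thm:GGKS}
  There is a positive integer $\delta$ such that,
  for every unsatisfiable CNF $\Phi$ with $N$ variables,
  every rectangle-dag for $\Phi$ with parameter $M = N^\delta$
  has size $N^{\Omega(\width(\Phi))}$.
\end{theorem}

\section{Inference rules}

Let $\pi$ be a linear order on a set of variables.
A \emph{$\pi$-OBDD} is a branching program
that queries the variables in the order $\pi$ along every path, possibly skipping some.
For a function $f$, we write $|f|$ for the number of nodes of its smallest $\pi$-OBDD.
We identify lines with the functions they compute.
We use the standard facts~\cite{Bry86} that restricting $f$ does not increase $|f|$
and that OBDDs of size at most $|f|\,|g|$ for $f \land g$ and $f \lor g$
can be computed in polynomial time.

\begin{definition}
  An \emph{$\OW$ proof} of a CNF $\Gamma$ consists of an order $\pi$ on $\var(\Gamma)$
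  and a sequence of $\pi$-OBDDs that ends with the constant $0$.
  Each line is a clause of $\Gamma$ or follows from earlier lines by a join or a weakening.
  The size of the proof is the total number of nodes in its lines.
  An \emph{$\OE$ proof} is one in which every weakening is a projection.
\end{definition}

The order is part of the proof.
Hence $\size_{\OW}$ and $\size_{\OE}$ are minima over all orders,
and $\size_{\OW} \leq \size_{\OE}$.

\subsection{Useful facts}

We first record that $\OE$ has the feasible disjunction property.

\begin{lemma}\label{lem:fdp}
  If $\Gamma$ and $\Delta$ have no common variables, then
  \[
    \size_{\OE}(\Gamma \cup \Delta) \geq \min\{\size_{\OE}(\Gamma),\ \size_{\OE}(\Delta)\}.
  \]
\end{lemma}
\begin{proof}
  Let $f_1, \dots, f_t$ be an $\OE$ proof of $\Gamma \cup \Delta$.
  We may assume that only $f_t$ is the constant $0$.
  By induction we write $f_i = g_i \land h_i$,
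  with $g_i$ over $\var(\Gamma)$ and $h_i$ over $\var(\Delta)$.
  For a clause $C$ we take $(g_i, h_i) = (C, 1)$ if $C \in \Gamma$, and $(1, C)$ otherwise.
  For a join we join the two factors separately.
  For a projection we project the factor to which the variable belongs and keep the other one.

  Since $g_t$ and $h_t$ have no common variables, one of them is the constant $0$, say $g_t$.
  After deleting repetitions and constant-$1$ lines,
  $g_1, \dots, g_t$ is an $\OE$ proof of $\Gamma$.
  For $i < t$ the function $h_i$ is satisfiable,
  so $g_i$ is a restriction of $f_i$ and $|g_i| \leq |f_i|$.
\end{proof}

The second fact eliminates a selector.

\begin{lemma}\label{lem:selector}
  Let $\sigma$ be a selector with range $[t]$.
  From the lines $\no{\sigma}{j} \lor f$ for $j \in [t]$
  we can derive $f$ by $O(t)$ joins and weakenings.
  Each line used has the form $g \lor f$,
  where $g$ is a function of at most two variables of $\sigma$.
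\end{lemma}
\begin{proof}
  The line for $j = 1$ is $\lnot \sigma_1 \lor f$.
  For $j = 2, \dots, t$, join $\lnot \sigma_{j-1} \lor f$ with $\no{\sigma}{j} \lor f$
  and weaken the result to $\lnot \sigma_j \lor f$.
  The last line is $f$ because $\sigma_t = 1$.
\end{proof}

\section{Simulation of $\OW$ by $\OE$ using subsumed clauses}

Let $s_1, s_2, s_3$ be the fresh variables of $\cS(\Gamma)$.
Given an $\OW$ proof of $\Gamma$, we put these variables in front of its order.
They will allow us to take disjunctions of lines.

\begin{definition}
  A function $f$ over $\var(\Gamma)$ is \emph{available}
  if we have derived $f \lor E$ for each of the twelve clauses $E$
  that consist of two literals on distinct variables among $s_1, s_2, s_3$.
\end{definition}

\begin{lemma}\label{lem:available}
  If $f$ and $g$ are available, then $O(1)$ joins and projections
  make $f \land g$ and $f \lor g$ available.
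  The new lines have size $O(|f|\,|g|)$.
\end{lemma}
\begin{proof}
  Let $E = p \lor q$, and let $s$ be the one of $s_1, s_2, s_3$ that does not occur in $E$.
  Then
  \begin{align*}
    (f \land g) \lor E &= (f \lor E) \land (g \lor E), \\
    (f \lor g) \lor E &= \exists s\, \bigl[(f \lor p \lor s) \land (g \lor q \lor \lnot s)\bigr].
  \end{align*}
  Fixing $s_1, s_2, s_3$ turns each new line into one of $1$, $f$, $g$, $f \land g$, $f \lor g$,
  which gives the size bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:simulation}]
  We may assume that $\Gamma$ has a variable $y$.
  The constant $1$ becomes available by projecting $s_1$ from a clause $C \lor s_1$ with $C \in \Gamma$.
  We go through the given proof and, for each line $f$,
  make $f \lor \ell$ available for every literal $\ell$ over $\var(\Gamma)$.
  Lemma~\ref{lem:available} then also makes $f = (f \lor y) \land (f \lor \lnot y)$ available.
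  \begin{description}
  \item[Case 1] (\textit{The line is a clause $C \in \Gamma$.})
    Each $C \lor \ell \lor E$ is either the constant $1$ or a clause of $\cS(\Gamma)$.
  \item[Case 2] (\textit{The line is a join $f \land g$.})
    We have $(f \land g) \lor \ell = (f \lor \ell) \land (g \lor \ell)$.
  \item[Case 3] (\textit{The line $g$ is a weakening of $f$.})
    We process the OBDD of $g$ from the sinks up
    and make $f \lor h$ available for the function $h$ computed at each node.
    At the sinks, $f \lor h$ is $f$ or $1$.
    If a node queries $x$ and its children compute $h_0$ and $h_1$, then
    \[
      f \lor h = \bigl[(f \lor x) \lor (f \lor h_0)\bigr] \land
                 \bigl[(f \lor \lnot x) \lor (f \lor h_1)\bigr],
    \]
    so three uses of Lemma~\ref{lem:available} suffice.
    At the root we obtain $f \lor g = g$,
    and then $g \lor \ell = g \lor (f \lor \ell)$.
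    All of these functions have size $O(|f|\,|g|)$.
  \end{description}
  At the end the constant $0$ is available.
  Joining the four clauses on $s_1$ and $s_2$ completes the proof.
\end{proof}

\section{Failure of feasible disjunction for $\OW$}

In this section $\Gamma = \{C_1, \dots, C_c\}$ is an unsatisfiable CNF
with variables $x_1, \dots, x_n$, where $n \geq 10$.
We let $m = n^3$, so $m < 2^n$.
The companion is built in two steps.

\subsection{A short truth table}

For each \emph{row} $u \in [m]$ we take
\begin{itemize}
\item variables $d_{u,1}, \dots, d_{u,n}$, which form a string $d_u \in \{0,1\}^n$;
\item for each $i \in [n]$, a selector $e^{u,i}$ with range $[m]$;
\item a selector $g^u$ with range $[c]$.
\end{itemize}
We say that $u$ \emph{owns} these variables.
The CNF $\cT(\Gamma)$ says that $e^{u,i}$ offers only rows that differ from $d_u$ exactly in position $i$,
and that $g^u$ offers only clauses that $d_u$ falsifies.
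It consists of the following, for all $u, v \in [m]$, $i \in [n]$, and $j \in [c]$:
\begin{align}
  &\no{e^{u,i}}{v} \lor (d_{u,h} = d_{v,h}) && \text{for } h \in [n] \setminus \{i\}, \label{eq:same} \\
  &\no{e^{u,i}}{v} \lor (d_{u,i} \neq d_{v,i}), \label{eq:flip} \\
  &\no{g^u}{j} \lor \lnot \ell^u && \text{for each literal } \ell \in C_j. \label{eq:false}
\end{align}
Here $\ell^u$ is $\ell$ with each $x_h$ replaced by $d_{u,h}$,
and each of \eqref{eq:same} and \eqref{eq:flip} is written as two clauses.
This is a $4$-CNF.
It is unsatisfiable: under a satisfying assignment,
the set $\{d_u : u \in [m]\}$ would be closed under flipping any position,
so it would have $2^n > m$ elements.

We partition the variables of $\cT(\Gamma)$ into $n + 1$ \emph{blocks}.
The block $V_0$ contains the variables of all selectors,
and $V_i = \{d_{u,i} : u \in [m]\}$ for $i \in [n]$.

\begin{definition}
  A function of the variables of $\Gamma \cup \cT(\Gamma)$ is \emph{thin}
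  if it depends on at most two variables from each block
  and can be evaluated in stages $0, 1, \dots, n$ as follows.
  Stage $0$ reads $V_0$, stage $i \geq 1$ reads $x_i$ and $V_i$,
  and each stage passes at most four bits to the next.
\end{definition}

\begin{lemma}\label{lem:table-easy}
  The CNF $\Gamma \cup \cT(\Gamma)$ has a refutation by joins and weakenings
  with $\|\Gamma\|^{O(1)}$ lines, all of which are thin.
\end{lemma}
\begin{proof}
  For $u \in [m]$ and $0 \leq i \leq n$, let
  \[
    L_{u,i} := \bigvee_{h=1}^{i} (x_h \neq d_{u,h}).
  \]
  We derive $L_{u,i}$ for all $u$ by downward induction on $i$.
  This suffices because $L_{u,0}$ is the constant $0$.

  For the base case, fix $u$ and $j$.
  Join $C_j$ with the clauses \eqref{eq:false} for $u$ and $j$.
  If the result holds and $g^u$ offers $j$, then $x$ satisfies $C_j$ while $d_u$ does not.
  So we can weaken it to $\no{g^u}{j} \lor L_{u,n}$.
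  Doing this for all $j$ and applying Lemma~\ref{lem:selector} gives $L_{u,n}$.

  For the inductive step, let $i \geq 1$ and fix $u$ and $v$.
  Join $L_{u,i}$, $L_{v,i}$, and the clauses \eqref{eq:same} and \eqref{eq:flip} for $u$, $i$, and $v$.
  We claim that the result implies $\no{e^{u,i}}{v} \lor L_{u,i-1}$.
  Otherwise it holds under an assignment in which $e^{u,i}$ offers $v$
  and $x$ agrees with $d_u$ on the first $i - 1$ positions.
  Then $x$ also agrees with $d_v$ on these positions,
  and $x_i$ equals one of the two distinct bits $d_{u,i}$ and $d_{v,i}$.
  This falsifies $L_{u,i}$ or $L_{v,i}$, a contradiction.
  We perform this weakening for all $v$, and Lemma~\ref{lem:selector} gives $L_{u,i-1}$.

  Each line above, including the clauses and their partial conjunctions,
  is a Boolean combination of at most four functions.
  One is a function of at most two variables of $V_0$.
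  Each of the others is a conjunction or disjunction, over $h \in [n]$,
  of conditions on $x_h$, $d_{u,h}$, and $d_{v,h}$,
  where $u$ and $v$ are fixed for the line.
  One bit per function is passed between stages, so the line is thin.
\end{proof}

Without $\Gamma$, a refutation of the table has to consider many rows at once.

\begin{lemma}\label{lem:table-hard}
  We have $\width(\cT(\Gamma)) > m / (3n + 3)$.
\end{lemma}
\begin{proof}
  A \emph{state} consists of a set $U \subseteq [m]$,
  a \emph{target} $\tau(u,i) \in [m]$ for each $u \in U$ and $i \in [n]$,
  and a string $\lambda(v) \in \{0,1\}^n$ for each row $v$ that is in $U$ or is a target.
  We require that $\lambda(\tau(u,i))$ be $\lambda(u)$ with position $i$ flipped.

  A state assigns the variables owned by each $u \in U$.
  It sets $d_u$ to $\lambda(u)$, each $e^{u,i}$ to $\tau(u,i)$,
  and $g^u$ to the least $j$ such that $\lambda(u)$ falsifies $C_j$.
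  Such a $j$ exists because $\Gamma$ is unsatisfiable.
  This partial assignment falsifies no clause of $\cT(\Gamma)$.
  Indeed, to falsify \eqref{eq:same} or \eqref{eq:flip}
  it would need $u, v \in U$ and $v = \tau(u,i)$, and then the clause holds.
  The clauses \eqref{eq:false} hold by the choice of $j$.

  We can remove rows from $U$ and still have a state.
  We can also add any row $u \notin U$, provided that $(|U| + 1)(n + 1) \leq m$.
  To do so, choose $\lambda(u)$ arbitrarily if it is undefined.
  Now $\lambda$ is defined on at most $|U|(n + 1) + 1 \leq m - n$ rows.
  Take $n$ distinct other rows as the targets of $u$, and define $\lambda$ on them as required.
  Neither operation changes the values of variables owned by the remaining rows of $U$.

  Suppose that $\cT(\Gamma)$ has a conjunction-dag of width $w$ with $3w(n + 1) \leq m$.
  We walk down from the root, starting with $U = \varnothing$.
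  At each node, $U$ will be the set of owners of the variables fixed by its label,
  and the state will agree with the label on these variables.
  At an inner node, add the owners of all variables fixed by the labels of the children.
  This is possible since $|U|$ never exceeds $3w$.
  Any total extension of the new state lies in the current label, hence in the label of a child.
  The state assigns all variables fixed by that label, so it agrees with it.
  Move to this child and remove the rows that are no longer needed.
  When we reach a leaf, the state falsifies a clause, which is impossible.
\end{proof}

\subsection{Indirect addressing}

Let $\Phi$ be an unsatisfiable $4$-CNF with $N$ variables, partitioned into $r$ blocks.
Let $M = N^\delta$, with $\delta$ from Theorem~\ref{thm:GGKS}, and let $Q = 2N^2 M$.
For each block we take a \emph{pool} of $Q^2$ new variables, indexed by \emph{addresses} $(a, b) \in [Q]^2$.
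For each variable $z$ of $\Phi$ we take two \emph{address selectors} $\alpha^z$ and $\beta^z$ with range $[Q]$.
We write $z[a,b]$ for the variable with address $(a,b)$ in the pool of the block of $z$.
Note that all variables of a block share one pool.
The \emph{decoded value} of $z$ is
\[
  \widehat{z} := z[\val(\alpha^z), \val(\beta^z)].
\]
For a function $F$, we obtain $\widehat{F}$ by replacing each variable $z$ of $\Phi$ with $\widehat{z}$.

The CNF $\cL(\Phi)$ contains, for each $C \in \Phi$
and each choice of addresses $(a_z, b_z)$ for the variables $z$ of $C$, the clause
\begin{equation}\label{eq:lifted}
  \bigvee_{z \in \var(C)} \bigl(\no{\alpha^z}{a_z} \lor \no{\beta^z}{b_z}\bigr)
  \ \lor\ C\bigl[z \mapsto z[a_z, b_z]\bigr].
\end{equation}
It is a $20$-CNF with at most $Q^8$ clauses for each clause of $\Phi$.
It is unsatisfiable, since the decoded values of a satisfying assignment would satisfy $\Phi$.
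Using the blocks $V_0, \dots, V_n$, we define the companion as
\begin{equation}\label{eq:companion}
  \cC(\Gamma) := \cL(\cT(\Gamma)).
\end{equation}
Here $N$ and $Q$ are polynomial in $\|\Gamma\|$,
so $\cC(\Gamma)$ can be computed in polynomial time.

\begin{lemma}\label{lem:companion-easy}
  We have $\size_{\OW}(\Gamma \cup \cC(\Gamma)) = \|\Gamma\|^{O(1)}$.
\end{lemma}
\begin{proof}
  We order the variables in groups $0, 1, \dots, n$.
  Group $i$ consists of $x_i$ (if $i \geq 1$),
  then the address selectors of the variables in $V_i$,
  and then the pool of $V_i$.
  The variables of each selector are consecutive and in increasing order of index.
  In this order, an OBDD can find and remember the value of an address selector
  at the cost of a factor $O(Q)$ in the number of nodes per variable.
  Knowing both values for $z$, it can pick up $\widehat{z}$ when it reads the pool.

  We first derive $\widehat{C}$ for each $C \in \cT(\Gamma)$.
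  The clause \eqref{eq:lifted} implies the statement
  \[
    \text{if } (\val(\alpha^z), \val(\beta^z)) = (a_z, b_z) \text{ for all } z \in \var(C),
    \text{ then } \widehat{C}.
  \]
  When \eqref{eq:lifted} is tautological, this statement is the constant $1$ and we skip it.
  We derive the other statements by weakening and join them one at a time.
  Their conjunction is $\widehat{C}$.
  Each line is determined by the values of at most eight address selectors
  and at most four decoded values, so it has $O(Q^8)$ nodes per variable.

  Now take the refutation from Lemma~\ref{lem:table-easy} and replace each line $F$ by $\widehat{F}$.
  Joins and weakenings remain valid under substitution.
  The clauses of $\Gamma$ are unchanged, and the other initial lines have just been derived.
  Since $F$ is thin, an OBDD for $\widehat{F}$ can carry out stage $i$ while reading group $i$.
  It remembers the four bits from the previous stage, the value of $x_i$,
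  the values of at most four address selectors, and at most two decoded values.
  So it has $O(Q^4)$ nodes per variable.
  The whole proof therefore has size $\|\Gamma\|^{O(1)}$.
\end{proof}

For the lower bound, we show that in any order the addresses can be chosen
so that the variables alternate between Alice and Bob only $O(r)$ times.
The subsequent passage from a proof to a rectangle-dag is standard~\cite{Kra97,Sok17},
and we include it to track the dependence on $r$.

\begin{lemma}\label{lem:lifting}
  For $\Phi$, $N$, and $r$ as above,
  $\size_{\OW}(\cL(\Phi)) = N^{\Omega(\width(\Phi)/r)}$.
\end{lemma}
\begin{proof}
  Consider a proof of size $S \geq 2$ with order $\pi$.
  There are $2N(Q - 1)$ variables in the address selectors.
  They cut $\pi$ into at most $2NQ$ \emph{gaps}, that is,
  maximal intervals that contain only pool variables.
  For each block, choose a gap that contains at least $Q^2/(2NQ) = NM$ variables of its pool.
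  Different blocks may choose the same gap.
  For each variable $z$ of the block, reserve $M$ of these pool variables
  and call them $p_{z,1}, \dots, p_{z,M}$.
  There are enough of them to make all reserved variables distinct.

  An input $(\xi, \eta)$ now determines an assignment to the variables of $\cL(\Phi)$.
  \begin{itemize}
  \item Alice sets $\alpha^z$ and $\beta^z$ to the two coordinates of the address of $p_{z, \xi_z}$.
  \item Bob assigns $\eta_{z,k}$ to $p_{z,k}$.
  \item All other pool variables are $0$.
  \end{itemize}
  Each address selector offers exactly one value.
  Hence, if this assignment falsifies a clause \eqref{eq:lifted} that comes from $C$,
  then $z \mapsto \eta_{z, \xi_z}$ falsifies $C$.

  Bob knows the values of all variables inside the chosen gaps,
  and Alice knows the values of all variables outside them.
  So $\pi$ splits into at most $2r + 1$ intervals, each known to one player.
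  The players can evaluate any line by following its OBDD
  and announcing the node reached at the end of each interval.
  This is a deterministic protocol whose binary tree has at most $K := S^{2r+1}$ leaves.
  The inputs that reach a given node of the tree form a rectangle,
  and the line is constant on each leaf.
  For the last line, which is the constant $0$, we use the protocol with a single leaf instead.

  We build a rectangle-dag for $\Phi$.
  It has a node $(f, R)$, labeled by $R$,
  for each line $f$ and each nonempty leaf $R$ of its protocol on which $f$ is false.
  The root is the node of the last line.
  \begin{description}
  \item[Case 1] (\textit{$f$ is a clause of $\cL(\Phi)$.})
    All inputs in $R$ falsify the corresponding clause of $\Phi$, so we make $(f, R)$ a leaf.
  \item[Case 2] (\textit{$f$ is derived from $g$ and $h$, where $g = h$ for a weakening.})
    At $(f, R)$ we attach the tree of the protocol that evaluates $g$ and then $h$.
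    We intersect its rectangles with $R$ and delete the nodes that become empty.
    On a remaining leaf, $f$ is false while $g$ and $h$ are constant.
    Since $g \land h$ implies $f$, one of them is false there, say $g$.
    So this leaf is contained in the label of some node $(g, R')$, and we add an edge to that node.
  \end{description}
  The new edges lead to earlier lines, so the graph is acyclic.
  After removing the nodes that cannot be reached from the root,
  we have a rectangle-dag for $\Phi$ of size at most $S \cdot K \cdot 2K^2 \leq S^{6r+5}$.
  Theorem~\ref{thm:GGKS} gives $S^{6r+5} \geq N^{\Omega(\width(\Phi))}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:companion}]
  The upper bound is Lemma~\ref{lem:companion-easy}.
  For the lower bound, apply Lemma~\ref{lem:lifting} to $\Phi = \cT(\Gamma)$ with $r = n + 1$.
  By Lemma~\ref{lem:table-hard},
  \[
    \frac{\width(\cT(\Gamma))}{r} > \frac{n^3}{3(n+1)^2} = \Omega(n). \qedhere
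  \]
\end{proof}

\section{Exponential separation of $\OW$ from $\OE$}

We obtain the separating formulas by applying \eqref{eq:companion} twice.
For $n \geq 10$, let
\[
  \Theta_n := \{x_1,\ \lnot x_1 \lor x_2,\ \dots,\ \lnot x_{n-1} \lor x_n,\ \lnot x_n\},
  \qquad
  \Gamma_n := \cC(\Theta_n),
  \qquad
  \Delta_n := \cC(\Gamma_n),
\]
and let $\Psi_n := \Gamma_n \cup \Delta_n$.

\begin{proof}[Proof of Theorem~\ref{thm:separation}]
  By Theorem~\ref{thm:companion}, $\Gamma_n$ and $\Delta_n$ are unsatisfiable $20$-CNFs
  of size $n^{O(1)}$ with no common variables, and $\size_{\OW}(\Psi_n) = n^{O(1)}$.
  Both $\Theta_n$ and $\Gamma_n$ have at least $n$ variables,
  so the same theorem gives
  \[
    \size_{\OW}(\Gamma_n) = 2^{\Omega(n)}
    \qquad \text{and} \qquad
    \size_{\OW}(\Delta_n) = 2^{\Omega(n)}.
  \]
  In particular, $\OW$ lacks the feasible disjunction property.
  These lower bounds also hold for $\OE$,
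  and Lemma~\ref{lem:fdp} yields $\size_{\OE}(\Psi_n) = 2^{\Omega(n)}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:consequences}]
  By Theorem~\ref{thm:simulation}, $\cS(\Psi_n)$ has $\OE$ proofs of size $n^{O(1)}$.
  Deleting subsumed clauses from it leaves $\Psi_n$, which requires size $2^{\Omega(n)}$.

  For restrictions, take a fresh variable $y$ and let
  \[
    \Psi_n' := \{C \lor \lnot y : C \in \Psi_n\} \cup \{D \lor y : D \in \cS(\Psi_n)\}.
  \]
  Each $D \in \cS(\Psi_n)$ contains some $C \in \Psi_n$,
  and then $D = \exists y\, [(C \lor \lnot y) \land (D \lor y)]$.
  So $\Psi_n'$ has $\OE$ proofs of size $n^{O(1)}$.
  Assigning $y = 1$ turns it into $\Psi_n$.

  Finally, Buss, Itsykson, Knop, and Sokolov~\cite{BIKS18} showed
  that clique--coloring formulas $\Lambda_n$, which require exponential-size cutting planes proofs,
  have $\OW$ proofs of polynomial size.
  By Theorem~\ref{thm:simulation}, $\cS(\Lambda_n)$ has $\OE$ proofs of polynomial size.
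  Cutting planes derives each clause of $\cS(\Lambda_n)$ from $\Lambda_n$
  by adding at most three variable bounds, and it is closed under restrictions.
  So $\cS(\Lambda_n)$ is still exponentially hard for cutting planes.
\end{proof}

\end{document}
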